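\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
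\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\logit}{logit}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}\ }

\title{Mutation--selection balance for polygenic traits:\\ Mendelian inheritance and Fisher's infinitesimal model\\ over an infinite time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact selection--recombination--mutation dynamics of $M$ unlinked genes that contribute additively to a $d$-dimensional trait. Selection is stabilising, of arbitrary fixed strength, and need not be Gaussian. For populations that start in linkage equilibrium we determine the distribution on all $2^M$ gametes up to an error $O(M^{-1/2}\log M)$ in total variation, uniformly over all generations. The trait follows the quasi-equilibrium of Fisher's infinitesimal model, with a segregation covariance governed by a closed equation for the allele frequencies. Each uniformly stable rest point of this equation gives rise to an exact, exponentially attracting equilibrium of the Mendelian dynamics. For genes of equal effect we find the critical mutation rate that separates convergence to a single equilibrium from the coexistence of exponentially many stable equilibria. It is at most $1/8$ per gamete and generation, however strong selection is.
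\end{abstract}

\tableofcontents

\section{Introduction}

Fisher's infinitesimal model \cite{Fis} describes the distribution $F$ of a trait $x\in\R^d$ in a large sexual population. A child's trait is Gaussian around the average of its parents' traits, with a fixed \emph{segregation covariance} $\Sigma$, and the child survives with probability $w(x)$. Writing $\gamma_\Sigma$ for the centred Gaussian density, one generation is given by
\[
\mathcal T_\Sigma[F](x)=w(x)\iint\gamma_\Sigma\Big(x-\frac{x_1+x_2}2\Big)\frac{F(x_1)F(x_2)}{\|F\|_{L^1}}\,\dd x_1\,\dd x_2 .
\]
Calvez, Lepoutre and Poyato \cite{CLP} proved convergence to a quasi-equilibrium for Gaussian $w$. For strongly log-concave $w$, a contraction property was found in dimension one by Calvez, Poyato and Santambrogio \cite{CPS}. Khudiakova, Maas and Pedrotti \cite{KMP} extended it to every dimension by means of an anisotropic $L^\infty$-transport bound.

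In these results the number of generations tends to infinity \emph{after} the number of genes has done so. With finitely many genes, $\Sigma$ is not a constant: selection depletes it and mutation restores it. The resulting balance is the classical problem of the maintenance of polygenic variation \cite{Wri,Lat,Bul72,Bar,Bur}. Here we fix a large number of genes and let time tend to infinity in the Mendelian dynamics itself. The transport bound of \cite{KMP} supplies the spectral gap that makes this possible.

\subsection{The multilocus model}

A gamete is a vector $\sigma\in\{0,1\}^M$. Its value is
\[
z(\sigma)=\sum_{i=1}^Me_i(\sigma_i-\bar q_i),\qquad e_i=\frac{a_i}{\sqrt M}\in\R^d,
\]
where $\bar q\in(0,1)^M$ fixes the origin. An individual consists of two gametes $\sigma,\sigma'$, drawn independently from the current distribution $p$. It survives with probability $w(z(\sigma)+z(\sigma'))$. A survivor produces a gamete $\tau$ by copying each locus from $\sigma$ or $\sigma'$ according to independent fair coins. Then each locus mutates independently, from $0$ to $1$ with probability $u_i^+/M$ and from $1$ to $0$ with probability $u_i^-/M$. Let $R(\tau|\sigma,\sigma')$ be the law of $\tau$, and put
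\begin{equation}\label{eq:model}
\begin{gathered}
B_\theta(\mu,\nu)(\tau)=\sum_{\sigma,\sigma'}\mu(\sigma)\nu(\sigma')\,w\big(z(\sigma)+z(\sigma')+\theta\big)R(\tau|\sigma,\sigma'),\\
\Phi(p)=\frac{B_0(p,p)}{\sum_\tau B_0(p,p)(\tau)} .
\end{gathered}
\end{equation}
The dynamics is $p_{n+1}=\Phi(p_n)$. The parameter $\theta$ will only be used in the proofs.

Selection acts on the genetic value plus a Gaussian environmental effect. Thus we assume that
\begin{equation}\label{eq:w}
w=e^{-m}*\gamma_{\omega I},
\end{equation}
where $\omega>0$, and $m:\R^d\to[0,\infty]$ is strongly convex and finite on some open set. No symmetry or smallness is required, and the optimum may lie anywhere. We also assume, for some constant $\Gamma$, that
\begin{equation}\label{eq:ass}
|a_i|\le\Gamma,\qquad \frac1M\sum_ia_ia_i^{\mathsf T}\succeq\Gamma^{-1}I,\qquad \Gamma^{-1}\le u_i^\pm\le\Gamma,\qquad \Gamma^{-1}\le\bar q_i\le1-\Gamma^{-1}.
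\end{equation}

For $r\in(0,1)^M$ let $\pi_r$ be the product of the Bernoulli laws with means $r_i$. These are the states of \emph{linkage equilibrium}. Set
\[
\Sigma(r)=\frac1M\sum_ir_i(1-r_i)a_ia_i^{\mathsf T},\qquad V=\Big\{b\in\R^M:\sum_ia_ib_i=0\Big\},\qquad \cX_\delta=(\bar q+V)\cap[\delta,1-\delta]^M .
\]
We write $q(p)\in[0,1]^M$ for the vector of allele frequencies of $p$.

\subsection{Long-term behaviour}

\subsubsection*{Earlier work}

Turelli and Barton \cite{TB} analysed strong selection through multilocus cumulants and compared the outcome with the infinitesimal model. Barton, Etheridge and V\'eber \cite{BEV} derived the Gaussian distribution within families rigorously, even in finite populations. Their error is of order $M^{-1/2}$ in each fixed generation, but it is not uniform in time.

The classical theory of mutation--selection balance \cite{Wri,Lat,Bul72,Bar,dVB} replaces $p$ by a product measure. Within this approximation Barton \cite{Bar} found many alternative stable equilibria. Approximations of this kind were justified for a fixed number of loci and sufficiently weak selection or epistasis by Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB}. Courau, Lambert and Schertzer \cite{CLS} obtained a mean-field limit as $M\to\infty$ from a multilocus diffusion in which recombination is strong enough to enforce linkage equilibrium.

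In the model \eqref{eq:model}, selection creates correlations between loci whose total effect on the trait is of order one. This is the Bulmer effect. Its influence on individual loci was computed approximately in \cite{Bul74,NV}. We know of no published result that controls \eqref{eq:model} over all generations in this regime.

\subsubsection*{The allele-frequency equation}

Let $\bF_\Sigma$ be the quasi-equilibrium that the normalised iterates of $\mathcal T_\Sigma$ approach from the initial datum $w\gamma_{2\Sigma}$; see Lemma~\ref{lem:conv}. The corresponding density $\bH_\Sigma$ of gametic values is that of $Z/2$, with $Z\sim\bF_\Sigma$, convolved with $\gamma_{\Sigma/2}$. The two parental gametes of a gamete with value $y$ have the law
\[
Q(y;\dd x,\dd x')\propto w(x+x')\bH_\Sigma(x)\bH_\Sigma(x')\,\gamma_{\Sigma/2}\Big(y-\frac{x+x'}2\Big)\,\dd x\,\dd x' .
\]
Passing from $y$ to $x$ defines a Markov chain, which follows a gene backwards in time. Let $\varpi$ be its invariant law, and define
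\begin{equation}\label{eq:S}
S(\Sigma)=\frac14\Sigma^{-1}\Big(\Sigma-\frac12\iint(x-x')(x-x')^{\mathsf T}Q(y;\dd x,\dd x')\,\varpi(\dd y)\Big)\Sigma^{-1}.
\end{equation}
We shall see that $0\prec S(\Sigma)\preceq\frac18\Sigma^{-1}$. For $x\in(0,1)^M$ put
\begin{equation}\label{eq:G}
\cG_i(x)=x_i(1-x_i)\Big[\ip{\lambda(x),a_i}+(2x_i-1)\ip{a_i,S(\Sigma(x))a_i}\Big]+u_i^+(1-x_i)-u_i^-x_i ,
\end{equation}
where $\lambda(x)\in\R^d$ is determined by the condition $\cG(x)\in V$. This has the form of Wright's equation \cite{Wri}. The curvature of the fitness function is replaced by $S$, which accounts for correlations between loci and for the non-Gaussian shape of $\bF_\Sigma$.

\subsubsection*{Results}

In the next two theorems, $C,c>0$ and $\rho<1$ depend only on $d$, $w$ and $\Gamma$, and $M\ge C$. Define
\[
U_r(\sigma)=\frac{\bH_{\Sigma(r)}(z(\sigma))}{\gamma_{\Sigma(r)}(z(\sigma))}\,\pi_r(\sigma).
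\]
Let $\mathsf F[p]$ be the law of the trait $z(\sigma)+z(\sigma')$ among the survivors. For two laws on $\R^d$, let $d_{\rm c}$ be the largest difference between the masses they give to a convex set.

\begin{theorem}[All generations]\label{thm:all}
Let $r\in\cX_{1/\Gamma}$, $p_n=\Phi^n(\pi_r)$ and $q_n=q(p_n)$.
\begin{enumerate}[(i)]
\item For every $n\ge0$ there is $r_n\in\cX_c$ with $|r_n-q_n|_\infty\le CM^{-1/2}\log M$ such that
\[
\|p_n-U_{r_n}\|_{1}+d_{\rm c}\big(\mathsf F[p_n],\bF_{\Sigma(q_n)}\big)\le C\Big(\frac{\log M}{\sqrt M}+\rho^n\Big).
\]
\item For every $n\ge C\log M$,
\[
\Big|q_{n+1}-q_n-\frac1M\cG(q_n)\Big|_\infty\le C\,\frac{\log^2M}{M^{3/2}} .
\]
The solution of $\dot x=\cG(x)$, $x(0)=r$, stays in $\cX_c$, and for all $n$ we have $|q_n-x(n/M)|_\infty\le Ce^{Cn/M}M^{-1/2}\log^2M$.
\end{enumerate}
\end{theorem}

The error in (i) is optimal up to the logarithm: when all $a_i$ are equal, the trait lives on a lattice of mesh of order $M^{-1/2}$. Our second result concerns the limit $n\to\infty$ at fixed $M$.

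\begin{theorem}[Exact equilibria]\label{thm:eq}
Suppose that $x^*\in\cX_{1/\Gamma}$ satisfies $\cG(x^*)=0$ and
\begin{equation}\label{eq:stable}
|e^{t\,\D\cG(x^*)}b|_\infty\le\Gamma e^{-t/\Gamma}|b|_\infty\qquad\text{for all }b\in V,\ t\ge0 .
\end{equation}
Then $\Phi$ has a fixed point $p^*$ with the following properties.
\begin{enumerate}[(i)]
\item $|q(p^*)-x^*|_\infty+d_{\rm c}(\mathsf F[p^*],\bF_{\Sigma(x^*)})\le CM^{-1/2}\log^2M$.
\item The spectral radius of $\D\Phi(p^*)$ is at most $e^{-c/M}$. In particular, $p^*$ is asymptotically stable among all distributions on $\{0,1\}^M$.
\item If a solution from Theorem~\ref{thm:all} satisfies $|q_{n_0}-x^*|_\infty\le c$ for some $n_0$, then
\[
\|p_{n_0+n}-p^*\|_1\le CM^5e^{-cn/M}\qquad\text{for all }n\ge0 .
\]
\end{enumerate}
\end{theorem}

As an application we treat the standard model with equal effects.

\begin{corollary}[The critical mutation rate]\label{cor:threshold}
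Let $d=1$, $a_i=1$, $\bar q_i=\frac12$ and $u_i^\pm=u$. Put
\[
u_{\rm c}=\max_{0<\Sigma\le1/4}\Sigma S(\Sigma)\in\big(0,\tfrac18\big].
\]
\begin{enumerate}[(i)]
\item Let $u>u_{\rm c}$ and $\delta>0$. For large $M$, all solutions that start from $\pi_r$ with $r\in\cX_\delta$ converge to the same stable equilibrium. Its allele frequencies are $\frac12+O(M^{-1/2}\log^2M)$.
\item For all but countably many $u\in(0,u_{\rm c})$ and for large even $M$, there are at least $\binom M{M/2}$ asymptotically stable equilibria. As $M\to\infty$, their trait distributions converge to $\bF_{\Sigma_*}$, where $\Sigma_*$ is the smallest solution of $\Sigma S(\Sigma)=u$.
\end{enumerate}
\end{corollary}

For $w(x)\propto e^{-\alpha x^2/2}$, the linkage-equilibrium approximation predicts the threshold $\alpha/8$ \cite{dVB}, which is unbounded in $\alpha$. Below the threshold it predicts the genetic variance $4u/\alpha$ \cite{Lat,Bul72}. The true threshold is at most $1/8$, and the variance of the limiting distribution before selection is
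\begin{equation}\label{eq:variance}
\frac{4u}{\alpha(1-8u)} .
\end{equation}

We do not treat linked loci or finite populations. When the solution of $\dot x=\cG(x)$ does not approach a stable rest point, Theorem~\ref{thm:all} still applies, but we make no claim about the convergence of $p_n$.

\subsubsection*{Ideas of the proof}

We expand measures on $\{0,1\}^M$ in their multilocus correlations and regard the expansion as a polynomial on Gaussian space. This resembles the passage from spins to bosons in \cite{HP}; Hermite expansions of the infinitesimal model itself appear in \cite{HM}. Near the relevant states, $\Phi$ then agrees with an infinitesimal model on $\R^M$ up to $O(M^{-1/2})$. That model has $M-d$ neutral directions, and by \cite{KMP} all other directions contract.

A cavity argument, in the sense of spin glass theory, computes the slow motion along the neutral directions. As in the theory of normally hyperbolic manifolds used in \cite{NHB}, each stretch of the solution is shadowed by a reference solution. Ours starts from a product measure $O(\log M)$ generations earlier, so errors in the description of $p_n$ do not accumulate. Finally, a continuation to complex allele frequencies turns our estimates into estimates for derivatives, which give stability.

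\subsection{Structure of the paper}

Section~\ref{sec:gauss} collects what we need about the infinitesimal model. Section~\ref{sec:one} compares it with one Mendelian generation, and Section~\ref{sec:log} extends the comparison to $O(\log M)$ generations. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. Theorem~\ref{thm:eq} and Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:eq}.

\subsection{Notation and preliminaries}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|_1$ for the total variation norm. The symbols $\E$ and $\|\cdot\|$ denote the integral and the $L^2$-norm for the standard Gaussian measure $\gamma$, in the dimension at hand. The operator $N$ multiplies Hermite polynomials of degree $j$ by $j$. Functions and measures may be complex. The constants $C,c,\rho$ may change from line to line, and never depend on $M$, on time, or on the locus.

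A density $e^{-W}$ is $K$-log-concave if $W-\frac12\ip{\cdot,K\cdot}$ is convex. We use the following standard facts, recorded in \cite[Lem.~1.7, 1.8, 5.1]{KMP}. Under convolution, the inverses of the matrices $K\succ0$ add. A convolution with $\gamma_{tI}$ satisfies $\nabla^2W\preceq I/t$. An $I$-log-concave law on $\R^j$ has second moment at most $j$ about its mode. Together with \eqref{eq:w}, they give $\alpha>0$ such that
\begin{equation}\label{eq:wprop}
\alpha I\preceq-\nabla^2\log w\preceq\omega^{-1}I,\qquad|w(x+\ii y)|\le e^{|y|^2/(2\omega)}w(x),\qquad|\widehat w(\xi)|\le Ce^{-\omega|\xi|^2/2}.
\end{equation}

We also use the following two theorems.

\begin{theorem}[{\cite[Thm.~1.2]{KMP}}]\label{thm:KMP}
Let $\sP_A,\sP_B$ be complementary orthogonal projections, and let $\kappa_A\ge2\kappa_B>0$. Let $\mu$ and $\nu=e^{-H}\mu$ be probability densities. Suppose that $\mu$ is $(\kappa_A\sP_A+\kappa_B\sP_B)$-log-concave and that $|H(x)-H(y)|\le L|\sP_A(x-y)|$. Then $W_\infty(\mu,\nu)\le L/(2\sqrt{\kappa_B(\kappa_A-\kappa_B)})$.
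\end{theorem}

\begin{theorem}[\cite{Ben}]\label{thm:Ben}
If $\xi_i$ are independent centred vectors in $\R^j$ whose sum has covariance $I$, then $d_{\rm c}(\mathrm{law}(\sum\xi_i),\gamma)\le Cj^{1/4}\sum\E|\xi_i|^3$.
\end{theorem}

\section{The infinitesimal model on Gaussian space}\label{sec:gauss}

In this section $\Sigma$ ranges over a compact set of positive definite matrices, and all constants are uniform on this set. We measure gametic values in units of $\Sigma^{1/2}$.

Let $X,X',X''$ be independent standard Gaussian vectors in $\R^d$, and let $Y=(X+X')/2+X''/\sqrt2$. For $\theta\in\C^d$ with $|\theta|\le1$ define
\begin{equation}\label{eq:bB}
\bB_\theta(f,h)(y)=\E\big[w(\Sigma^{1/2}(X+X')+\theta)f(X)h(X')\,\big|\,Y=y\big].
\end{equation}
Conditioning on $Y$ amounts to conditioning on $(X+X')/\sqrt2$ and then applying $2^{-N/2}$. Hence
\begin{equation}\label{eq:smooth}
\|2^{N/2}\bB_\theta(f,h)\|\le C\|f\|\,\|h\| .
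\end{equation}
Given $Y=y$, the pair $(X,X')$ is Gaussian with mean $(y/2,y/2)$ and a fixed nondegenerate covariance.

Put $f_0=1$, $Z_n=\E\bB_0(f_n,f_n)$ and $f_{n+1}=\bB_0(f_n,f_n)/Z_n$. Then $f_n\gamma$ is the density of the rescaled gametic value in the infinitesimal model started from $w\gamma_{2\Sigma}$.

For positive $f$, consider the probability kernel
\[
Q_f(y;\dd x,\dd x')\propto w(\Sigma^{1/2}(x+x'))f(x)f(x')\,e^{-\frac12|x|^2-\frac12|x'|^2-|y-\frac{x+x'}2|^2}\,\dd x\,\dd x' .
\]
Let $\tilde\alpha>0$ satisfy $\alpha\Sigma\succeq\tilde\alpha I$. If $f$ is log-concave, Theorem~\ref{thm:KMP} applies with $A=\{x=x'\}$, $\kappa_A=2+2\tilde\alpha$, $\kappa_B=1$ and $L=\sqrt2|y-\tilde y|$. It gives
\begin{equation}\label{eq:Winf}
W_\infty\big(Q_f(y;\cdot),Q_f(\tilde y;\cdot)\big)\le\frac{\rho_0}{\sqrt2}|y-\tilde y|,\qquad\rho_0=(1+2\tilde\alpha)^{-1/2}<1 .
\end{equation}

The convergence results of \cite{CPS,KMP} require initial data that are log-Lipschitz perturbations of the quasi-equilibrium. Our Gaussian datum need not be one, so we adapt their argument.

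\begin{lemma}\label{lem:conv}
There is $\bff=f_\infty$ with $\|f_n-\bff\|\le C\rho^n$ and $\bB_0(\bff,\bff)=Z_\infty\bff$. For $1\le n\le\infty$,
\begin{equation}\label{eq:hess}
cI\preceq-\nabla^2\log f_n\preceq I\qquad\text{and}\qquad-\nabla^2\log f_n\preceq2\Sigma/\omega .
\end{equation}
For $0\le n\le\infty$ we have $Z_n\ge c$, and $f_n$ is the Fourier transform of a measure $\widehat f_n$ with $\int(1+|\xi|)^3\,\dd|\widehat f_n|\le C$.
\end{lemma}

\begin{proof}
\step1 Suppose that $f_n$ is log-concave. After selection, $(X+X')/\sqrt2$ is $(1+2\tilde\alpha)I$-log-concave by Pr\'ekopa's theorem. The convolution rules show that $-\nabla^2\log(f_{n+1}\gamma)$ lies between $\frac{1+2\tilde\alpha}{1+\tilde\alpha}I$ and $2I$. This is the first part of \eqref{eq:hess}.

Upper bounds on $-\nabla^2\log$ are preserved by mixtures. By the description of the law of $(X,X')$ given $Y$, an upper bound $K$ for $f_n$ therefore gives the upper bound $\Sigma/\omega+K/2$ for $f_{n+1}$. The second part follows.

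\step2 Put $\varphi_n=\log(f_{n+1}/f_n)$. Up to a constant factor,
\[
e^{\varphi_{n+1}(y)}=\int e^{\varphi_n(x)+\varphi_n(x')}Q_{f_n}(y;\dd x,\dd x').
\]
Suppose that $|\nabla\varphi_j(x)|\le\alpha_j+\beta_j|x|$ for $j\le n$. This holds for $n=0$ with $\alpha_0,\beta_0\le C$. Under the coupling in \eqref{eq:Winf}, with $t=|y-\tilde y|$, the exponent changes by at most $\rho_0t(\alpha_n+\beta_n|(x,x')|+\beta_nt)$. Letting $t\to0$ gives
\[
|\nabla\varphi_{n+1}(y)|\le\rho_0\Big(\alpha_n+\beta_n\int|(x,x')|\,Q_{f_{n+1}}(y;\dd x,\dd x')\Big).
\]
The law $Q_{f_{n+1}}(0;\cdot)$ is $I$-log-concave, and its mode has norm at most $C(1+|\nabla\log f_{n+1}(0)|)$. By \eqref{eq:Winf}, the integral is thus at most $|y|/\sqrt2+C(1+\sum_{j\le n}\alpha_j)$. We may take
\[
\beta_{n+1}=\rho_0\beta_n/\sqrt2,\qquad\alpha_{n+1}=\rho_0\alpha_n+C\beta_n\Big(1+\sum_{j\le n}\alpha_j\Big).
\]
The increasing sequence $t_n=\rho_0^{-n}\alpha_n$ satisfies $t_{n+1}\le t_n+C2^{-n/2}(1+t_n)$, so it is bounded. Hence $|\nabla\varphi_n(x)|\le C\rho_0^n(1+|x|)$.

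\step3 In particular, $|\nabla\log f_n(0)|\le C$. With \eqref{eq:hess} and $\E f_n=1$, this gives $ce^{-C|x|^2}\le f_n\le Ce^{-c|x|^2}$ for $n\ge1$, and hence $Z_n\ge c$. Jensen's inequality gives $\E[f_n\varphi_n]\le0\le\E[f_{n+1}\varphi_n]$. Therefore $|\varphi_n(x)|\le C\rho_0^n(1+|x|^2)$, and $\|f_{n+1}-f_n\|\le C\rho_0^n$. The limit $\bff$ inherits the bounds.

Finally, $Z_nf_{n+1}(y)$ is the value at $(y/2,y/2)$ of the convolution of $w(\Sigma^{1/2}(x+x'))f_n(x)f_n(x')$ with a fixed Gaussian. For $n\ge1$ this product is bounded in $L^1(\R^{2d})$. For $n=0$ it is the Fourier transform of a finite measure. The bound on $\widehat f_n$ follows.
\end{proof}

Thus $\bH_\Sigma$ is the image of $\bff\gamma$ under $\Sigma^{1/2}$, and $\bF_\Sigma=w\,(\bH_\Sigma*\bH_\Sigma)/Z_\infty$. In the present units the kernel $Q$ of the introduction is $Q_\bff$. Define $\bA_\theta=\bB_\theta(\cdot,\bff)/Z_\infty$. This operator propagates the carriers of a rare allele of effect $\theta$.

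\begin{lemma}[Spectral gap]\label{lem:gap}
There is $\psi\in L^2(\gamma)$ such that $\varpi=\psi\bff\gamma$ and
\[
\|\bA_0^nh-\E[\psi h]\,\bff\|\le C(\rho/2)^n\|h\| .
\]
For $|\theta|\le\theta_0$, with some $\theta_0>0$, the operator $\bA_\theta$ has a simple eigenvalue $\Lambda(\theta)$ near $1$. Its eigenfunction $\bh_\theta$, normalised by $\E\bh_\theta=1$, satisfies $\|\nabla\bh_\theta\|\le C$. Moreover, $\bff$, $\Lambda$ and $\bh_\theta$ are analytic in $(\Sigma,\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, $\bA_0$ is compact. We have $\bA_0(\bff\phi)=\bff K\phi$, where
\[
K\phi(y)=\frac12\int\big(\phi(x)+\phi(x')\big)Q_\bff(y;\dd x,\dd x').
\]
By \eqref{eq:Winf}, the Markov operator $K$ contracts Lipschitz constants by the factor $\rho_0/2$. So it has a unique invariant law $\varpi$, and for Lipschitz $\phi$ we have $\|\bA_0^n(\bff\phi)-\varpi(\phi)\bff\|=O((\rho_0/2)^n)$.

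Fix $\rho\in(\rho_0,1)$, and consider the spectral projection for the eigenvalues of modulus at least $\rho/2$. By the last estimate it maps $\bff\phi$ to $\varpi(\phi)\bff$. These functions are dense, so the projection has rank one, and the first claim follows. The constant is uniform in $\Sigma$. Indeed, $\bff$ is a uniform limit of continuous functions of $\Sigma$, so the resolvent of $\bA_0$ is uniformly bounded on the circle of radius $\rho/2$.

By \eqref{eq:wprop}, the map $(\Sigma,\theta)\mapsto w(\Sigma^{1/2}\cdot{}+\theta)\in L^\infty$ is analytic. The derivative of $f\mapsto\bB_0(f,f)/\E\bB_0(f,f)$ at $\bff$ is $2(I-\bff\,\E)\bA_0$. Its $n$-th power is $2^n(I-\bff\,\E)\bA_0^n=O(\rho^n)$. The implicit function theorem shows that $\bff$ is analytic in $\Sigma$. The remaining claims follow from the perturbation theory of simple eigenvalues \cite[Ch.~VII]{Kato} and \eqref{eq:smooth}.
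\end{proof}

\begin{lemma}\label{lem:S}
We have $\log\Lambda(\theta)=-\ip{\theta,S(\Sigma)\theta}+O(|\theta|^3)$. The matrix $S(\Sigma)$ is analytic in $\Sigma$, and
\[
0\prec S(\Sigma)\preceq\tfrac18\Sigma^{-1},\qquad S(\Sigma)\preceq\tfrac1{2\omega}I .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be real and $\vartheta=\Sigma^{-1/2}\theta$. Shifting $x$ and $y$ by $\vartheta$ in the Gaussian integral \eqref{eq:bB}, and using the symmetry between $x$ and $x'$, we find
\[
\bA_\theta[\bff(\cdot+\vartheta)]=e^{-|\vartheta|^2/4}(\bff c_\vartheta)(\cdot+\vartheta),\qquad c_\vartheta(y)=\int\cosh\frac{\ip{\vartheta,x-x'}}2\,Q_\bff(y;\dd x,\dd x').
\]
Under $Q_\bff(y;\cdot)$, the vector $(x-x')/\sqrt2$ is centred and $I$-log-concave. Hence
\[
c_\vartheta(y)=1+\frac18\int\ip{\vartheta,x-x'}^2\,\dd Q_\bff(y;\cdot)+O(|\vartheta|^4),
\]
uniformly in $y$. Pair the first identity with the left eigenfunction of $\bA_\theta$, which tends to $\psi$ as $\theta\to0$. This gives
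\[
\Lambda(\theta)e^{|\vartheta|^2/4}=1+\frac18\iint\ip{\vartheta,x-x'}^2\,\dd Q_\bff(y;\cdot)\,\varpi(\dd y)+o(|\vartheta|^2).
\]
This is \eqref{eq:S} in the present units, and analyticity gives the stated remainder.

Given $x+x'$, the vector $(x-x')/\sqrt2$ has an even density. By \eqref{eq:hess}, the Hessian of its potential lies between $(1+c)I$ and $I+K$, for both $K=I$ and $K=2\Sigma/\omega$. By the Brascamp--Lieb and Cram\'er--Rao inequalities, its covariance lies between $(I+K)^{-1}$ and $(1+c)^{-1}I$. The three bounds follow.
\end{proof}

For fixed $\delta>0$, it follows that $\cG$ is holomorphic and bounded on a complex $|\cdot|_\infty$-neighbourhood of $[\delta,1-\delta]^M$, uniformly in $M$. In particular, $\cG$ and $\D\cG$ are uniformly Lipschitz in this norm.

\section{Gaussian approximation of one generation}\label{sec:one}

Fix $\delta>0$. From now on constants may depend on $\delta$, and $M$ is large. Let $r\in\cX_\delta$ and $\Sigma=\Sigma(r)$. By \eqref{eq:ass}, $\Sigma$ lies in a fixed compact set of positive definite matrices.

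Put $\vs_i=\sqrt{r_i(1-r_i)}$ and $\chi_i=(\sigma_i-r_i)/\vs_i$. Let $g_1,\dots,g_M$ be the coordinates on Gaussian space. For a measure $\mu$ on $\{0,1\}^M$ define
\[
J_r\mu=\sum_{I\subseteq\{1,\dots,M\}}\mu\Big(\prod_{i\in I}\chi_i\Big)\prod_{i\in I}g_i,\qquad\|\mu\|_r=\|J_r\mu\|=\|\mu/\pi_r\|_{L^2(\pi_r)}\ge\|\mu\|_1 .
\]
Thus $J_r$ identifies measures with multilinear polynomials, and $\E J_r\mu$ is the mass of $\mu$.

The $d\times M$ matrix $O=\Sigma^{-1/2}(\vs_1e_1,\dots,\vs_Me_M)$ has orthonormal rows and columns of length $O(M^{-1/2})$. Since $r\in\bar q+V$, we have $z=\Sigma^{1/2}O\chi$. For $f$ on $\R^d$ put $\iota f(g)=f(Og)$. Define $\bB^r_\theta$ by \eqref{eq:bB} on $\R^M$, with $\Sigma^{1/2}O$ in place of $\Sigma^{1/2}$. Then $\bB^r_\theta(\iota f,\iota h)=\iota\bB_\theta(f,h)$.

\begin{proposition}\label{prop:compare}
Let $|\theta|\le1$ and $0\le n\le\infty$, and put $U=f_n(O\chi)\pi_r$.
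\begin{enumerate}[(i)]
\item If $r'\in\cX_\delta$ and $|r-r'|\le c$, then $\|B_\theta(\mu,\nu)\|_{r'}\le C\|\mu\|_r\|\nu\|_r$.
\item $\|J_rU-\iota f_n\|\le CM^{-1/2}$ and $\|J_rB_\theta(\mu,U)-\bB^r_\theta(J_r\mu,\iota f_n)\|\le CM^{-1/2}\|\mu\|_r$.
\item Let $b\in V$ with $|b|_\infty\le1$. For complex $|\zeta|\le c$, define $J=J_{r+\zeta b}$ by the same formulas, and put $\mathcal B_\zeta=JB_0(J^{-1}\cdot,J^{-1}\cdot)$. Then $\|\mathcal B_\zeta-\mathcal B_0\|\le C|\zeta|$, as bilinear maps on multilinear polynomials.
\end{enumerate}
\end{proposition}

The proof uses a lemma about a single locus. For an operator $T:\C\oplus H\to\C\oplus H'$ between Hilbert spaces, $T_{jl}$ denotes the block from summand $l$ to summand $j$, where $j,l\in\{0,1\}$.

\begin{lemma}\label{lem:site}
Let $\tau\le1$ and $\kappa\le\frac1{48}$. Suppose that
\begin{gather*}
\|T\|\le1,\qquad\|T_{01}\|,\|T_{10}\|\le\tau,\qquad\|T_{11}\|\le\tfrac34,\\
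|W_{00}|\le\kappa\tau^2,\qquad\|W_{01}\|,\|W_{10}\|\le\kappa\tau,\qquad\|W_{11}\|\le\kappa .
\end{gather*}
Then $\|T+W\|\le1+C\kappa\tau^2$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Let $x=(x_0,x_1)$ be a unit vector and $s=\|x_1\|$. Then
\[
\|Tx\|^2\le(|x_0|+\tau s)^2+(\tau|x_0|+\tfrac34s)^2\le1-\tfrac14s^2+23\tau^2 .
\]
Averaging this bound, with weight $48\kappa$, against $\|Tx\|^2\le1$ gives $\|Tx\|^2\le1-12\kappa s^2+C\kappa\tau^2$. The two components of $Tx$ have norms at most $1$ and $\tau+s$. Those of $Wx$ have norms at most $\kappa\tau(\tau+s)$ and $\kappa(\tau+s)$. Hence $\|(T+W)x\|^2\le\|Tx\|^2+12\kappa(\tau^2+s^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Recombination and mutation are tensor products over the loci. In the coordinates $(\mu(1),\mu(\chi_i))$, mutation at locus $i$ is a matrix $I+O(1/M)$ with first row $(1,0)$. So mutation at all loci together is a bounded operator. Recombination at locus $i$ is the map
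\[
\mathsf{Rec}:(y_{00},y_{10},y_{01},y_{11})\mapsto\big(y_{00},\tfrac12(y_{10}+y_{01})\big).
\]
Both statements remain true for the complex parameters in (iii).

\smallskip
(i): Multiplication by $w(\cdot+\theta)$ is bounded on $L^2(\pi_r\otimes\pi_r)$. If the output of $\mathsf{Rec}$ is expressed in the coordinates of $r'$, its second entry becomes $\frac\kappa2(y_{10}+y_{01})+\beta y_{00}$, where $\kappa=\vs_i/\vs_i'$ and $\beta=(r_i-r_i')/\vs_i'$. For $\kappa^2\le\frac32$ this map has squared norm at most $1+4\beta^2$. The product over all loci is bounded.

\smallskip
(ii): By \eqref{eq:wprop} and Lemma~\ref{lem:conv}, the function $w(z+z'+\theta)f_n(\Sigma^{-1/2}z')$ is a superposition of waves $e^{\ii\ip{\xi,z}+\ii\ip{\xi',z'}}$. The superposing measure integrates $L^3$ boundedly, where $L=1+|\xi|+|\xi'|$. It therefore suffices to prove the second estimate for one wave, with the bound $CL^3M^{-1/2}$.

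For one wave both operators are tensor products. The Gaussian factor at locus $i$ is
\[
T:\mathrm{span}(1,g)\to L^2(\gamma),\qquad Th=\E\big[e^{\ii tX+\ii t'X'}h(X)\,\big|\,Y\big],
\]
where $t=\vs_i\ip{\xi,e_i}$ and $t'=\vs_i\ip{\xi',e_i}$. Before mutation, the Mendelian factor is
\[
h\mapsto\pi_r^{\otimes2}\big(e^{\ii t\chi_i+\ii t'\chi_i'}h(\chi_i)\big)+\pi_r^{\otimes2}\big(e^{\ii t\chi_i+\ii t'\chi_i'}h(\chi_i)\tfrac{\chi_i+\chi_i'}2\big)\,g .
\]
Write $T+W$ for the Mendelian factor including mutation, and put $\tau=CLM^{-1/2}$. Both tensor products are bounded, so we may assume that $M\tau^3$ is small.

Split off the constants in the domain and in the range. Then $T$ satisfies the hypotheses of Lemma~\ref{lem:site}, since for $t=t'=0$ it maps $1$ to $1$ and $g$ to $g/2$. The variable $\chi_i$ is bounded and has the same first two moments as $X$. Taylor's formula thus gives
\[
|W_{00}|\le C\tau^3,\qquad\|W_{01}\|,\|W_{10}\|\le C\tau^2,\qquad\|W_{11}\|\le C\tau .
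\]
Here the Hermite components of $T1$ of degree at least two are $O(\tau^2)$. Mutation changes only $W_{10}$ and $W_{11}$, and by $O(1/M)$.

By the lemma, the polynomial $\zeta\mapsto\bigotimes_i(T^{(i)}+\zeta W^{(i)})$ is bounded by $C$ on the disc $|\zeta|\le c/(M\tau^3)$. By the Schwarz lemma, its values at $0$ and $1$ differ by at most $CM\tau^3\le CL^3M^{-1/2}$. This proves the second estimate. The first is proved in the same way, with the one-dimensional domain $\C$ and $T1=e^{\ii t'g}$.

\smallskip
(iii): Let $r^\zeta=r+\zeta b$. We still have $z=\sum e_i(\sigma_i-r^\zeta_i)$, and multiplication by $\sigma_i-r_i^\zeta$ has the matrix
\[
\mathsf X_\zeta=\begin{pmatrix}0&\vs_i^\zeta\\ \vs_i^\zeta&1-2r_i^\zeta\end{pmatrix}.
\]
For the wave $e^{\ii\ip{\xi,z+z'}}$, the factor at locus $i$ before mutation is $T_\zeta=\mathsf{Rec}\,(e^{\ii t\mathsf X_\zeta}\otimes e^{\ii t\mathsf X_\zeta})$, with $t=\ip{\xi,e_i}$. We claim that $\|T_\zeta\|\le e^{C|\zeta|t^2}$.

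For small $|t|$ this follows from Lemma~\ref{lem:site} with $T=T_0$, $W=T_\zeta-T_0$, $\tau=C|t|$ and $\kappa=C|\zeta|$. Here we use that $\mathsf X_0$ is real symmetric, that $\|\mathsf{Rec}_{11}\|=2^{-1/2}<\frac34$, and that the upper left entry of $\mathsf X_\zeta$ vanishes. For $|t|$ bounded away from zero it follows from $\|e^{\ii t\mathsf X_\zeta}\|\le e^{C|t||\zeta|}$.

The tensor product therefore has norm at most $Ce^{C|\zeta||\xi|^2}$. By \eqref{eq:wprop} this is integrable against $|\widehat w|$ for $|\zeta|\le c$. So $\mathcal B_\zeta$ is holomorphic and bounded, and the Schwarz lemma concludes.
\end{proof}

We now linearise. With the convention $\infty+1=\infty$, put
\[
\bA^r_\theta=Z_\infty^{-1}\bB^r_\theta(\cdot,\iota\bff),\qquad\bL_n=2Z_n^{-1}(I-\iota f_{n+1}\E)\,\bB^r_0(\cdot,\iota f_n),\qquad\bL=\bL_\infty .
\]
Then $\|\bL_n-\bL\|\le C\rho^n$. Let $p$ have mass one, and suppose that $v=J_rp-\iota f_n$ satisfies $\|v\|\le c$. Expanding $B_0(p,p)=B_0(U,U)+2B_0(p-U,U)+B_0(p-U,p-U)$ and using Proposition~\ref{prop:compare}, we obtain
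\begin{align}
J_r\Phi(p)&=\iota f_{n+1}+\bL_nv+O(M^{-1/2}+\|v\|^2),\label{eq:step}\\
\|J_r\D\Phi(p)h-\bL_nJ_rh\|&\le C(M^{-1/2}+\|v\|)\|h\|_r,\label{eq:dstep}\\
\|\D\Phi(p)h\|_{r'}&\le C\|h\|_r\qquad\text{if }r'\in\cX_\delta,\ |r-r'|\le c.\label{eq:frame}
\end{align}
Moreover, $\D\Phi$ is uniformly Lipschitz on this set of $p$ in the norm $\|\cdot\|_r$.

Split $\R^M$ into the row space of $O$ and $\ker O$. Then $\bA^r_\theta=\bA_\theta\otimes2^{-N'}$, where $N'$ is the Hermite degree on $\ker O$. We have $\bL^n=2^n(I-\iota\bff\,\E)(\bA^r_0)^n$. By Lemma~\ref{lem:gap}, this is $O(\rho^n)$ where $N'=0$ and $O(2^{-n})$ where $N'\ge2$. Where $N'=1$ it equals $\bA_0^n\otimes I$. Consequently
\begin{equation}\label{eq:Pi}
\|\bL^n-\Pi\|\le C\rho^n,\qquad\mathrm{ran}\,\Pi=\{\iota\bff\cdot\ip{b,g}:Ob=0\},
\end{equation}
where $\Pi$ is a uniformly bounded projection with $\bL\Pi=\Pi\bL=\Pi$. In particular, the powers of $\bL$ are bounded. Duhamel's formula and Gronwall's inequality show that
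\begin{equation}\label{eq:gron}
\|v_{n+1}-\bL v_n\|\le\kappa_n\|v_n\|+\vartheta_n\quad\Longrightarrow\quad\|v_n\|\le Ce^{C\sum_{j<n}\kappa_j}\Big(\|v_0\|+\sum_{j<n}\vartheta_j\Big).
\end{equation}

Let $\sP_V$ be the orthogonal projection onto $V$. By \eqref{eq:ass} it is also uniformly bounded in the maximum norm. We use the coordinates
\[
\hat q(p)=\bar q+\sP_V(q(p)-\bar q),\qquad\ell(v)=\sP_V\big(\vs_i\E[g_iv]\big)_{i\le M}.
\]
For probability measures, $\hat q(p)-\hat q(p')=\ell(J_rp-J_rp')$. We have $|\ell(v)|\le\|v\|$. If $Ob=0$, then $\ell(\iota f_n\cdot\ip{b,g})=(\vs_ib_i)_i$. So $|\ell(v)|\ge c\|v\|$ on the range of $\Pi$.

\begin{lemma}[Cone estimate]\label{lem:cone}
There is $\eta>0$ with the following property. If $\|v_{n+1}-\bL v_n\|\le\eta\|v_n\|+\vartheta$ for $n_1\le n<n_2$, and $\ell(v_{n_2})=0$, then
\[
\|v_{n_2}\|\le C\big(\rho^{n_2-n_1}\|v_{n_1}\|+\vartheta\big).
\]
\end{lemma}

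\begin{proof}
Take $\rho_1<1$ larger than the rate in \eqref{eq:Pi}. Put $s_n=\sum_{j\ge0}\rho_1^{-j}\|\bL^j(I-\Pi)v_n\|$ and $c_n=\|\Pi v_n\|$. Then
\[
s_{n+1}\le\rho_1s_n+C\eta(s_n+c_n)+C\vartheta,\qquad c_{n+1}\ge c_n-C\eta(s_n+c_n)-C\vartheta .
\]
Since $\ell(v_{n_2})=0$, we have $c_{n_2}\le C_1s_{n_2}$. Put $\kappa=1/(2C_1)$ and $\rho=(1+\rho_1)/2$. For small $\eta$,
\[
s_{n+1}-\kappa c_{n+1}\le\rho(s_n-\kappa c_n)+C\vartheta .
\]
Iterating, we get $\frac12s_{n_2}\le\rho^{n_2-n_1}s_{n_1}+C\vartheta$.
\end{proof}

\section{Logarithmically many generations}\label{sec:log}

Fix $\rho\in[\frac34,1)$ for which all the preceding estimates hold. Define
\[
k=\min\{n:\rho^n\le M^{-20}\},\qquad\eps=kM^{-1/2},\qquad P_n(r)=\Phi^n(\pi_r).
\]
Note that $k$ is of order $\log M$.

\begin{lemma}\label{lem:bulk}
Let $r\in\cX_\delta$ and $j\in\{0,\infty\}$. Let $p$ be a probability measure such that $v=J_rp-\iota f_j$ satisfies $\|v\|\le C_0M^{-1/4}$. Then, for $n\le10k$,
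\[
J_r\Phi^n(p)=\iota f_{j+n}+\bL_{j+n-1}\cdots\bL_jv+O(\eps),\qquad\|\D\Phi^n(p)h\|_r\le C\|h\|_r .
\]
The constant in $O(\eps)$ may depend on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gron}, all products of consecutive $\bL_n$ are uniformly bounded. As long as the remainder $R_n$ satisfies $\|R_n\|\le M^{-1/4}$, \eqref{eq:step} gives $R_{n+1}=\bL_{j+n}R_n+O(M^{-1/2})$. By induction, $\|R_n\|\le CnM^{-1/2}$. The second claim follows from \eqref{eq:dstep} and \eqref{eq:gron}, since $kM^{-1/4}\to0$.
\end{proof}

Since $J_r\pi_r=1$ and $|\E[g_i\,\iota f_n]|\le CM^{-1/2}$, we obtain for $n\le10k$
\begin{equation}\label{eq:bulk}
\|J_rP_n(r)-\iota\bff\|\le C(\eps+\rho^n),\qquad|q(P_n(r))-r|_\infty\le C\eps .
\end{equation}
The change of a single allele frequency in one generation is much smaller than these errors. We compute it next.

\begin{proposition}[Slow motion]\label{prop:drift}
For $r\in\cX_\delta$ and $3k\le n\le9k$,
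\[
\Big|q(P_{n+1}(r))-q(P_n(r))-\frac1M\cG(r)\Big|_\infty\le\frac{Ck\eps}M .
\]
\end{proposition}

\begin{proof}
Write $p_n=P_n(r)$, and identify measures with their images under $J_r$. Fix a locus $i$. A measure $\mu$ on the other loci is identified with $\mu\otimes\mathrm{Ber}(r_i)$, that is, with a multilinear polynomial that does not involve $g_i$. Summation over $\sigma_i$ then becomes integration over $g_i$, which we denote by $\E_i$. Throughout the proof, $n\ge k$.

\step1 We introduce two linear recursions. Put
\[
A_n(\theta)h=\frac{B_\theta(h,p_n)}{\E B_0(p_n,p_n)},\qquad A^i_n(\theta)\mu=\E_iA_n(\theta+r_ie_i)(\mu\otimes\delta_0).
\]
These operators are holomorphic and bounded for $|\theta|\le\frac12$. For $s\in\{0,1\}$ we have
\[
\E_iA_n(\theta)(\mu\otimes\delta_s)=A_n^i\big(\theta+(s-r_i)e_i\big)\mu .
\]
Any $h$ can be written as $\E_ih+h'\otimes(\delta_1-\delta_0)$, with $\|h'\|\le\|h-\E_ih\|$. Since $s-r_i$ is centred under $\mathrm{Ber}(r_i)$, Taylor's formula in $\theta$ gives
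\begin{equation}\label{eq:cavity}
\E_iA_n(\theta)h=A^i_n(\theta)\E_ih+O\big(M^{-1}\|h\|+M^{-1/2}\|h-\E_ih\|\big).
\end{equation}

By Proposition~\ref{prop:compare} and \eqref{eq:bulk}, $A_n(\theta)=\bA^r_\theta+O(\eps)$ on its domain. The same is true of $A_n^i(\theta)$. Indeed, if $\mu$ does not involve $g_i$, differentiation under the Gaussian integral gives $\|\partial_i\bA^r_\theta\mu\|\le CM^{-1/2}\|\mu\|$. The Poincar\'e inequality gives $\E_i\bA^r_\theta\mu=\bA^r_\theta\mu+O(\eps\|\mu\|)$, and \eqref{eq:cavity} applies.

For an operator $K$, write $\widehat K(h)=Kh/\E Kh$. The derivative of $\widehat{\bA^r_0}$ at $\iota\bff$ is $\bL/2$. This operator has norm at most $\frac23$ in the equivalent norm $\|v\|_*=\sum_{j\ge0}(\frac34)^j\|\bL^jv\|$. Let
\[
\mathcal D=\{h:\E h=1,\ \|h-\iota\bff\|_*\le\eta_0\}.
\]
Choose first $\eta_0$ and then $\theta_0$ small. Let $|\theta|\le\theta_0$, and let $K$ be one of $\bA^r_\theta$, $A_n(\theta)$, $A^i_n(\theta)$. Then $\widehat K$ maps the part of $\mathcal D$ in its domain into itself, and it is $\frac34$-Lipschitz there. We use this in the following form.
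\begin{quote}
$(*)$\ If two sequences in $\mathcal D$ obey the same one of these recursions for $k$ steps, up to an error $\vartheta$ in each step, then at the end they differ by $O(\vartheta+M^{-20})$.
\end{quote}

\step2 Let $h_n(\theta)$ and $h^i_n(\theta)$ solve the recursions given by $A_n(\theta)$ and $A^i_n(\theta)$, starting at time $k$ from $p_k$ and $\E_ip_k$. Put
\[
\phi_n(\theta)=\log\E[A_n(\theta)h_n(\theta)],\qquad\phi^i_n(\theta)=\log\E[A^i_n(\theta)h^i_n(\theta)].
\]
Both functions are holomorphic and bounded for $|\theta|<\theta_0$.

Apply $(*)$ with $\bA^r_\theta$, whose fixed point is $\iota\bh_\theta$. For $n\ge2k$ we get $h_n(\theta)=\iota\bh_\theta+O(\eps)$. Since $\|\partial_i\iota\bh_\theta\|\le CM^{-1/2}$, it follows that $\|h_n-\E_ih_n\|\le C\eps$. By \eqref{eq:cavity}, $\E_ih_n$ then obeys the recursion given by $A^i_n(\theta)$, up to $O(\eps M^{-1/2})$. Using $(*)$ again, we conclude for $n\ge3k$ that
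\begin{equation}\label{eq:phi}
\phi_n=\log\Lambda+O(\eps),\qquad\phi^i_n=\phi_n+O(\eps M^{-1/2}).
\end{equation}
By Cauchy's estimates, the same bounds hold for the first three derivatives on $|\theta|\le\theta_0/2$.

\step3 Let $q^s$ be the frequency of allele $s$ at locus $i$ in generation $n$. Let $\mu^s_n$ be the conditional law of the other loci given this allele. By \eqref{eq:bulk}, $\mu^s_n=\iota\bff+O(\eps)$.

The two parental gametes play symmetric roles, so we may assume that locus $i$ is copied from the first. Before mutation at locus $i$, the part of generation $n+1$ that carries $s$ is therefore exactly
\[
q^sA^i_n(\theta^s)\mu^s_n,\qquad\theta^s=(s-r_i)e_i .
\]
Mutation exchanges a fraction $O(1/M)$ between these two parts, whose normalised versions differ by $O(\eps)$. Hence $\mu^s_n$ obeys the recursion given by $A^i_n(\theta^s)$, up to $O(\eps/M)$. By $(*)$, $\mu^s_n=h^i_n(\theta^s)+O(\eps/M)$ for $n\ge2k$.

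Let $\tilde q$ be the frequency of allele $1$ just before mutation, and write $\logit x=\log\frac x{1-x}$. For $n\ge3k$, \eqref{eq:phi} and Lemma~\ref{lem:S} give
\begin{align*}
\logit\tilde q-\logit q^1&=\phi^i_n(\theta^1)-\phi^i_n(\theta^0)+O(\eps/M)\\
&=\phi_n(\theta^1)-\phi_n(\theta^0)+O(\eps/M)\\
&=\ip{\nabla\phi_n(0),e_i}+(2r_i-1)\ip{e_i,S(\Sigma)e_i}+O(\eps/M).
\end{align*}
The vector $\lambda_n=\sqrt M\,\nabla\phi_n(0)$ does not depend on $i$, and $|\lambda_n|\le Ck$. Put $\Delta q=q(p_{n+1})-q(p_n)$. Adding the effect of mutation and using $q^1=r_i+O(\eps)$, we obtain
\begin{equation}\label{eq:dq}
M\Delta q_i=\cG_i(r)+r_i(1-r_i)\ip{\lambda_n-\lambda(r),a_i}+O(k\eps).
\end{equation}

\step4 It remains to identify $\lambda_n$. The increments $\Delta_n=p_{n+1}-p_n$ are $O(\eps)$. By \eqref{eq:dstep}, they satisfy $\Delta_{n+1}=\bL\Delta_n+O(\eps^2)$. So \eqref{eq:Pi} gives $(I-\Pi)\Delta_n=O(\eps^2)$ for $n\ge2k$. The map $v\mapsto O\,\E[gv]$ vanishes on the range of $\Pi$. Therefore
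\[
\sum_ia_i\Delta q_i=\sqrt M\,\Sigma^{1/2}O\,\E[g\Delta_n]=O(k\eps).
\]
Multiply \eqref{eq:dq} by $a_i/M$ and sum over $i$. Since $\cG(r)\in V$, we find $\Sigma(\lambda_n-\lambda(r))=O(k\eps)$. Inserting this in \eqref{eq:dq} completes the proof.
\end{proof}

These estimates can be differentiated with respect to $r$. Write $x_n(r)=\hat q(P_n(r))$.

\begin{proposition}\label{prop:deriv}
For $r\in\cX_{2\delta}$, $b\in V$ and $3k\le n\le9k$,
\[
|\D x_n(r)b-b|_\infty\le M^{-1/4}|b|_\infty,\qquad\Big|\D(x_{n+1}-x_n)(r)b-\frac1M\D\cG(r)b\Big|_\infty\le M^{-5/4}|b|_\infty .
\]
\end{proposition}

\begin{proof}
Let $|b|_\infty=1$, and let $\zeta\in\C$ with $|\zeta|\le k^{-3}$. The vectors $J_{r+\zeta b}P_n(r+\zeta b)$ start from $1$ and are generated by the map $\mathcal B_\zeta$ of Proposition~\ref{prop:compare}(iii). Let $R_n$ be their difference from $\iota f_n$, where $\iota$ and $f_n$ refer to $r$. By \eqref{eq:step},
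\[
R_{n+1}=\bL_nR_n+O(k^{-3}+\|R_n\|^2).
\]
By induction, $\|R_n\|\le Ck^{-2}$ for $n\le10k$, and no normalising constant vanishes. Hence each coordinate of
\[
x_n(r+\zeta b)-(r+\zeta b)\qquad\text{and}\qquad(x_{n+1}-x_n)(r+\zeta b)-\frac1M\cG(r+\zeta b)
\]
is holomorphic and bounded by $C$ on the disc $|\zeta|<k^{-3}$. For real $\zeta$, these functions are $O(\eps)$ and $O(k\eps/M)$ respectively, by \eqref{eq:bulk} and Proposition~\ref{prop:drift}.

Consider a holomorphic function on the unit disc that is bounded by $1$, and by $\vartheta$ on the real diameter. By the two-constants theorem \cite[Thm.~4.3.7]{Ran}, it is bounded by $\vartheta^{9/10}$ on a concentric disc of universal radius. By Cauchy's estimate, our two derivatives at $\zeta=0$ are thus at most $Ck^3\eps^{9/10}$ and $Ck^3(k\eps/M)^{9/10}$. This implies the claim for large $M$.
\end{proof}

\section{Estimates for all generations}\label{sec:all}

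Let $\cN(r)$ be the convex set of probability measures $p$ with $\|J_rp-\iota\bff\|\le M^{-1/4}$, where $\iota$ and $\bff$ refer to $r$. By \eqref{eq:bulk}, $P_n(r)\in\cN(r)$ for $k\le n\le10k$. The next result shows that the future of any state in $\cN(r)$ is almost that of a product measure.

\begin{proposition}[Shadowing]\label{prop:shadow}
Let $r\in\cX_{2\delta}$ and $p\in\cN(r)$. There is $r'\in\cX_\delta$ with $|r'-r|\le CM^{-1/4}$ such that
\[
\|\Phi^n(p)-P_n(r')\|_{r'}\le M^{-19}\qquad\text{for }k<n\le10k .
\]
\end{proposition}

\begin{proof}
\step1 By Lemma~\ref{lem:bulk}, $|\hat q(\Phi^kp)-x_k(r)|\le C_1M^{-1/4}$. Let $b\in V$ with $|b|\le(C_1+1)M^{-1/4}$, and put $\tilde b_i=b_i/\vs_i$. Then $O\tilde b=0$, and
\[
J_r\pi_{r+b}=\prod_i(1+\tilde b_ig_i)=1+\ip{\tilde b,g}+O(|b|^2).
\]
Since $\bL_n(\iota f_n\cdot\ip{\tilde b,g})=\iota f_{n+1}\cdot\ip{\tilde b,g}$, Lemma~\ref{lem:bulk} gives
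\[
J_rP_n(r+b)=\iota f_n\cdot(1+\ip{\tilde b,g})+O(\eps).
\]
In particular, $x_k(r+b)=x_k(r)+b+O(\eps)$. So the map $b\mapsto b-x_k(r+b)+\hat q(\Phi^kp)$ sends our ball in $V$ into itself. By Brouwer's theorem there is $r'=r+b$ with $x_k(r')=\hat q(\Phi^kp)$.

\step2 Put $v_n=J_r(\Phi^np-P_n(r'))$, so that $\ell(v_k)=0$. Both sequences lie within $C(\rho^n+M^{-1/4})$ of $\iota\bff$. By \eqref{eq:dstep},
\[
\|v_{n+1}-\bL v_n\|\le C(\rho^n+M^{-1/4})\|v_n\|
\]
for $n\ge n_1$, where $n_1$ does not depend on $M$. After increasing $n_1$, Lemma~\ref{lem:cone} gives $\|v_k\|\le CM^{-20}$. By \eqref{eq:gron}, this bound persists up to time $10k$. Applying \eqref{eq:frame} in the last step changes the norm from $\|\cdot\|_r$ to $\|\cdot\|_{r'}$.
\end{proof}

We iterate this proposition. Let $p_n=\Phi^n(p_0)$ with $p_0\in\cN(r^0)$, and put $n_j=3kj$. Suppose that $p_{n_j}\in\cN(r^j)$ with $r^j\in\cX_{2\delta}$, and let $r^{j+1}$ be the point given by Proposition~\ref{prop:shadow}. For every $j\ge1$ reached by this construction,
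\begin{equation}\label{eq:chain}
\|p_{n_{j-1}+n}-P_n(r^j)\|_{r^j}\le M^{-19}\qquad\text{for }k<n\le10k .
\end{equation}
By \eqref{eq:bulk} and Proposition~\ref{prop:drift}, it follows for $n_j\le n\le n_{j+2}$ that
\begin{equation}\label{eq:euler}
\begin{gathered}
\|J_{r^j}p_n-\iota\bff\|\le C\eps,\qquad|q(p_n)-r^j|_\infty\le C\eps,\\
\Big|q(p_{n+1})-q(p_n)-\frac1M\cG(q(p_n))\Big|_\infty\le\frac{Ck\eps}M .
\end{gathered}
\end{equation}
In particular $p_{n_j}\in\cN(r^j)$, and the construction continues as long as $r^j\in\cX_{2\delta}$. The constants in \eqref{eq:euler} do not depend on $j$. The last two estimates also hold with $\hat q$ in place of $q$. If $p_0=\pi_r$, we start the construction with $r^1=r$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\step1 We choose $\delta$ so that the construction never stops. In this step, constants with a subscript depend only on $d,w,\Gamma$, and not on $\delta$. For $x\in(\bar q+V)\cap(0,1)^M$ put
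\[
\cH(x)=-\frac1M\sum_i\big[\bar q_i\log x_i+(1-\bar q_i)\log(1-x_i)\big].
\]
In $\D\cH(x)\cG(x)$ the term containing $\lambda(x)$ vanishes, because $x-\bar q\in V$. Since $S\preceq I/(2\omega)$, we get
\begin{align*}
\D\cH(x)\cG(x)&=\frac1M\sum_i(x_i-\bar q_i)\Big[(2x_i-1)\ip{a_i,Sa_i}+\frac{u_i^+}{x_i}-\frac{u_i^-}{1-x_i}\Big]\\
&\le C_1-\frac1{\Gamma M}\sum_i\Big[\frac{\bar q_i}{x_i}+\frac{1-\bar q_i}{1-x_i}\Big]\le C_1-\frac{\cH(x)}\Gamma .
\end{align*}

Write $y_n=\hat q(p_n)$. By \eqref{eq:bulk}, $y_{3k}\in\cX_{1/(2\Gamma)}$. As long as \eqref{eq:euler} holds, and if $M$ is large in terms of $\delta$,
\[
\cH(y_{n+1})\le\cH(y_n)+\frac1M\Big(C_1+1-\frac{\cH(y_n)}\Gamma\Big).
\]
Hence $\cH(y_n)\le C_2$. By Markov's inequality, all but a fraction $1/(2\Gamma^3)$ of the coordinates of $y_n$ lie in an interval $[c_1,1-c_1]$. By \eqref{eq:ass}, $\Sigma(y_n)\succeq c_2I$, and therefore $|\lambda(y_n)|\le C_3$. It follows that
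\[
\Gamma^{-1}-C_4\,y_{n,i}\le\cG_i(y_n)\le-\Gamma^{-1}+C_4(1-y_{n,i}).
\]
By \eqref{eq:euler}, $y_{n+1,i}\ge(1-C_4/M)y_{n,i}+1/(2\Gamma M)$, and likewise for $1-y_{n,i}$. Thus $y_n\in\cX_{c_3}$.

Choose $\delta\le\min\{c_3,\Gamma^{-1}\}/3$. Each new point $r^j$ lies within $C\eps$ of $y_{n_j}\in\cX_{3\delta}$, hence in $\cX_{2\delta}$. So \eqref{eq:euler} holds for all $n\ge3k$. The same argument in continuous time keeps $x(t)$ in $\cX_{c_3}$. Gronwall's inequality, together with \eqref{eq:bulk} for $n\le3k$, now gives (ii).

\step2 Take $r_n=r^j$ for $n_j\le n<n_{j+1}$, and $r_n=r$ for $n<3k$. Since $U_r=\bff(O\chi)\pi_r$, the bound on $\|p_n-U_{r_n}\|_1$ follows from \eqref{eq:bulk}, \eqref{eq:euler} and Proposition~\ref{prop:compare}(ii).

For convex $D\subseteq\R^d$, the function
\[
(x,x')\mapsto(\mathbf 1_Dw)(\Sigma^{1/2}(x+x'))\,\bff(x)\bff(x')
\]
is bounded and log-concave, so its superlevel sets are convex. Apply Theorem~\ref{thm:Ben} to $(O\chi,O\chi')$ under $\pi_{r_n}^{\otimes2}$. It shows that the integral of this function differs from its Gaussian integral by $O(M^{-1/2})$. The Gaussian integral is $Z_\infty\bF_{\Sigma(r_n)}(D)$, and $Z_\infty\ge c$. Hence $d_{\rm c}(\mathsf F[p_n],\bF_{\Sigma(r_n)})\le C(\eps+\rho^n)$.

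Finally, $\bff$ has bounded gradient and depends analytically on $\Sigma$. So $\bH_\Sigma$ and $\bF_\Sigma$ are Lipschitz functions of $\Sigma$ with values in $L^1$, and we may replace $\Sigma(r_n)$ by $\Sigma(q_n)$.
\end{proof}

\section{Mutation--selection equilibria}\label{sec:eq}

\subsection{Existence and stability}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
We keep $\delta$ from the previous proof.

\step1 We construct a trapping region. On $V$ put $|b|_*=\sup_{t\ge0}e^{t/\Gamma}|e^{t\D\cG(x^*)}b|_\infty$. By \eqref{eq:stable}, $|b|_\infty\le|b|_*\le\Gamma|b|_\infty$. Since $\D\cG$ is Lipschitz, there is $\eta_1>0$ such that every $x\in\bar q+V$ with $|x-x^*|_*\le3\eta_1$ lies in $\cX_{2\delta}$ and satisfies
\begin{equation}\label{eq:contr}
\Big|b+\frac1M\D\cG(x)b\Big|_*\le\Big(1-\frac1{2\Gamma M}\Big)|b|_*\qquad\text{for }b\in V .
\end{equation}
Let $\mathcal W=\{r\in\bar q+V:|r-x^*|_*\le\eta_1\}$. Take $r^0\in\mathcal W$ and $p_0\in\cN(r^0)$, and run the construction of Section~\ref{sec:all}. By \eqref{eq:euler} and \eqref{eq:contr}, for $n\ge3k$,
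\[
|\hat q(p_{n+1})-x^*|_*\le\Big(1-\frac1{2\Gamma M}\Big)|\hat q(p_n)-x^*|_*+\frac{Ck\eps}M .
\]
By induction, the construction never stops, and $|r^j-x^*|_*\le2\eta_1$ for all $j$. Moreover,
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}|r^j-x^*|_\infty\le Ck\eps .
\end{equation}

\step2 We derive an equation for tangent vectors. Let $\dot p_0$ have mass zero. Put
\[
\dot p_n=\D\Phi^n(p_0)\dot p_0,\qquad\dot y_n=\sP_V\big(\dot p_n(\sigma_i)\big)_{i\le M},\qquad N_j=\|\dot p_{n_j}\|_{r^j}.
\]
By Lemma~\ref{lem:bulk} and \eqref{eq:frame}, we have $N_{j+1}\le CN_j$, and $\|\dot p_n\|_{r^j}\le CN_j$ for $n_j\le n\le n_{j+3}$.

Fix $j\ge1$. By Proposition~\ref{prop:deriv} there is $b\in V$ with $\D x_{4k}(r^j)b=\dot y_{n_{j-1}+4k}$ and $|b|_\infty\le CN_j$. By Lemma~\ref{lem:bulk}, $\|\D P_n(r^j)b\|_{r^j}\le C\sqrt M|b|_\infty$. Consider
\[
v_n=J_{r^j}\big(\dot p_{n_{j-1}+n}-\D P_n(r^j)b\big),\qquad3k\le n\le10k .
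\]
Then $\ell(v_{4k})=0$ and $\|v_{3k}\|\le C\sqrt MN_j$. By \eqref{eq:chain}, \eqref{eq:dstep} and the Lipschitz continuity of $\D\Phi$,
\[
\|v_{n+1}-\bL v_n\|\le C\eps\|v_n\|+CM^{-19}\sqrt M\,N_j .
\]
Lemma~\ref{lem:cone} on $[3k,4k]$, followed by \eqref{eq:gron}, gives $\|v_n\|\le M^{-18}N_j$ for $4k\le n\le10k$.

Proposition~\ref{prop:deriv} now shows, for $n_{j+1}\le n\le n_{j+2}$, that
\begin{align*}
|\dot y_n-b|_\infty&\le M^{-1/4}|b|_\infty+M^{-18}N_j,\\
\Big|\dot y_{n+1}-\dot y_n-\frac1M\D\cG(r^j)\dot y_n\Big|_\infty&\le CM^{-5/4}|\dot y_n|_\infty+CM^{-18}N_j .
\end{align*}
Combining these bounds with \eqref{eq:contr} and \eqref{eq:frame}, we find
\[
|\dot y_{n_{j+2}}|_*\le e^{-k/(\Gamma M)}|\dot y_{n_{j+1}}|_*+M^{-17}N_j,\qquad N_{j+1}\le C\sqrt M|\dot y_{n_{j+1}}|_*+M^{-17}N_j .
\]
So $\Theta_j=|\dot y_{n_{j+1}}|_*+M^{-4}N_j$ satisfies $\Theta_{j+1}\le e^{-k/(2\Gamma M)}\Theta_j$, and $\Theta_1\le CN_0$. We conclude that
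\begin{equation}\label{eq:decay}
\|\D\Phi^n(p_0)\dot p_0\|_1\le CM^4e^{-cn/M}\|\dot p_0\|_{r^0}\qquad\text{for all }n\ge0 .
\end{equation}

\step3 Let $r\in\mathcal W$. Since $\cN(r)$ is convex, \eqref{eq:decay} gives
\[
\|\Phi^np-\Phi^np'\|_1\le CM^4e^{-cn/M}\qquad\text{for all }p,p'\in\cN(r).
\]
Taking $p=P_k(r)$ and $p'=P_{k+1}(r)$ shows that $P_n(r)$ is a Cauchy sequence. Its limit $p^*$ is a fixed point, and $\|\Phi^np-p^*\|_1\le CM^5e^{-cn/M}$ for all $p\in\cN(r)$.

By continuity, $P_k(r')\in\cN(r)$ when $r'$ is close enough to $r$. So $p^*$ is locally constant as a function of $r$, and hence constant on $\mathcal W$.

A solution as in (iii) lies in $\cN(r)$ for some $r\in\mathcal W$ at time $\max\{n_0,3k\}$, if $c$ is small. This proves (iii). Claim (i) follows from \eqref{eq:limsup} and Theorem~\ref{thm:all}(i), applied with $r=x^*$. Finally, let $r$ be a limit point of the sequence $r^j$. By \eqref{eq:euler} and \eqref{eq:limsup}, $r\in\mathcal W$ and $p^*\in\cN(r)$. Thus \eqref{eq:decay} applies with $p_0=p^*$, which proves (ii).
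\end{proof}

\subsection{Genes of equal effect}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Put $\Psi(\Sigma)=\Sigma S(\Sigma)$. By Lemma~\ref{lem:S}, $\Psi$ is analytic on $(0,\infty)$, takes values in $(0,\frac18]$, and tends to $0$ as $\Sigma\to0$. Write $v_i=x_i(1-x_i)$, so that $\Sigma=\frac1M\sum v_i$. Then
\[
\cG_i(x)=v_i\lambda(x)+(2x_i-1)\big(v_iS(\Sigma)-u\big).
\]

(i): The point $x^*=(\frac12,\dots,\frac12)$ is a rest point, and $\D\cG(x^*)=2(\Psi(\frac14)-u)I$ on $V$. So \eqref{eq:stable} holds. Along a solution of $\dot x=\cG(x)$, Jensen's inequality for $v\mapsto1/v$ gives
\[
\frac{\dd}{\dd t}\cH=\frac1{2M}\sum_i(1-4v_i)\Big(S-\frac u{v_i}\Big)\le\frac{1-4\Sigma}{2\Sigma}\big(\Psi(\Sigma)-u\big)\le-2(u-u_{\rm c})(1-4\Sigma).
\]
The solution stays in $\cX_c$, where $1-4\Sigma=\frac1M\sum(2x_i-1)^2$ is comparable to $\cH-\log2$. Hence $1-4\Sigma$ and $\lambda$ tend to zero exponentially, uniformly in $M$. Moreover,
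\[
\frac{\dd}{\dd t}|2x_i-1|\le-2\big(u-\tfrac14S(\Sigma)\big)|2x_i-1|+|\lambda| ,
\]
and $\frac14S(\Sigma)\to\Psi(\frac14)<u$. So $|x(t)-x^*|_\infty\to0$, uniformly in $M$ and in the initial point. The claim follows from Theorem~\ref{thm:all}(ii) and Theorem~\ref{thm:eq}.

\smallskip
(ii): The function $\Psi$ has at most countably many critical values. Let $u<u_{\rm c}$ be none of them. Then $\Sigma_*<\frac14$ and $\Psi'(\Sigma_*)>0$. For each $s\in\{-1,1\}^M$ with $\sum s_i=0$, the point
\[
x^*_i=\tfrac12\big(1+s_i\sqrt{1-4\Sigma_*}\big)
\]
is a rest point with $\lambda=0$. On $V$ we have
\[
\D\cG(x^*)=-(1-4\Sigma_*)\big[S(\Sigma_*)(I-\sP_s)+\Psi'(\Sigma_*)\sP_s\big],\qquad\sP_sb=\frac{\ip{s,b}}Ms .
\]
The projection $\sP_s$ has norm one in the maximum norm. So \eqref{eq:stable} holds, with $\Gamma$ independent of $M$ and $s$. Theorem~\ref{thm:eq} gives an equilibrium for each $s$, and these are distinct by part (i) of that theorem.
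\end{proof}

\begin{remark}[Gaussian selection]
Let $w(x)\propto e^{-\alpha x^2/2}$. Then $\bH_\Sigma$ is Gaussian, and its variance $v$ solves $2v-\Sigma=v/(1+2\alpha v)$. Formula \eqref{eq:S} becomes
\[
S(\Sigma)=\frac{\Sigma-v}{4\Sigma^2}=\frac\alpha2\,\frac{(v/\Sigma)^2}{1+2\alpha v}.
\]
This is smaller than the value $\alpha/2$ of the linkage-equilibrium approximation, which is the kind of slowdown predicted in \cite{Bul74,NV}. Here $\Psi'>0$ everywhere, so Corollary~\ref{cor:threshold}(ii) has no exceptional values. Solving $\Psi(\Sigma)=u$ for the variance $2v$ before selection gives \eqref{eq:variance}.
\end{remark}

\begin{thebibliography}{NHB99}\small

\bibitem[Bar86]{Bar} N.~H. Barton. The maintenance of polygenic variation through a balance between mutation and stabilizing selection. \emph{Genet. Res.} 47 (1986), 209--216.

\bibitem[BEV17]{BEV} N.~H. Barton, A.~M. Etheridge and A.~V\'eber. The infinitesimal model: definition, derivation, and implications. \emph{Theor. Popul. Biol.} 118 (2017), 50--73.

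\bibitem[Ben05]{Ben} V.~Bentkus. A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} 49 (2005), 311--323.

\bibitem[Bul72]{Bul72} M.~G. Bulmer. The genetic variability of polygenic characters under optimizing selection, mutation and drift. \emph{Genet. Res.} 19 (1972), 17--25.

\bibitem[Bul74]{Bul74} M.~G. Bulmer. Linkage disequilibrium and genetic variability. \emph{Genet. Res.} 23 (1974), 281--289.

\bibitem[B\"ur00]{Bur} R.~B\"urger. \emph{The Mathematical Theory of Selection, Recombination, and Mutation}. Wiley, 2000.

\bibitem[CLP21]{CLP} V.~Calvez, T.~Lepoutre and D.~Poyato. Ergodicity of the Fisher infinitesimal model with quadratic selection. arXiv:2107.00383.

\bibitem[CPS23]{CPS} V.~Calvez, D.~Poyato and F.~Santambrogio. Uniform contractivity of the Fisher infinitesimal model with strongly convex selection. arXiv:2302.12063.

\bibitem[CLS25]{CLS} P.~Courau, A.~Lambert and E.~Schertzer. The gene's-eye view of quantitative genetics. arXiv:2502.12831.

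\bibitem[dVB14]{dVB} H.~P. de Vladar and N.~H. Barton. Stability and response of polygenic traits to stabilizing selection and mutation. \emph{Genetics} 197 (2014), 749--767.

\bibitem[Fis18]{Fis} R.~A. Fisher. The correlation between relatives on the supposition of Mendelian inheritance. \emph{Trans. Roy. Soc. Edinburgh} 52 (1918), 399--433.

\bibitem[HM26]{HM} M.~Hillairet and S.~Mirrahimi. Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach. arXiv:2603.01983.

\bibitem[HP40]{HP} T.~Holstein and H.~Primakoff. Field dependence of the intrinsic domain magnetization of a ferromagnet. \emph{Phys. Rev.} 58 (1940), 1098--1113.

\bibitem[Kat76]{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem[KMP24]{KMP} K.~A. Khudiakova, J.~Maas and F.~Pedrotti. $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model. arXiv:2402.04151.

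\bibitem[Lat60]{Lat} B.~D.~H. Latter. Natural selection for an intermediate optimum. \emph{Aust. J. Biol. Sci.} 13 (1960), 30--35.

\bibitem[NHB99]{NHB} T.~Nagylaki, J.~Hofbauer and P.~Brunovsk\'y. Convergence of multilocus systems under weak epistasis or weak selection. \emph{J. Math. Biol.} 38 (1999), 103--133.

\bibitem[NV26]{NV} S.~Negm and C.~Veller. The effect of long-range linkage disequilibrium on allele-frequency dynamics under stabilizing selection. 2026. \url{https://knowledge.uchicago.edu/records/zmc3j-sc361}.

\bibitem[Ran95]{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[TB94]{TB} M.~Turelli and N.~H. Barton. Genetic and statistical analyses of strong selection on polygenic traits: what, me normal? \emph{Genetics} 138 (1994), 913--941.

\bibitem[Wri35]{Wri} S.~Wright. Evolution in populations in approximate equilibrium. \emph{J. Genetics} 30 (1935), 257--266.

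\end{thebibliography}

\end{document}
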